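\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Solvability and Weak Disorder for the Stochastic Heat Equation\\ with an Arbitrary Spectral Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dot W$ be a Gaussian noise on $\R_+\times\R^d$ which is white in time and stationary in space, with spectral measure $\mu$. Nothing is assumed about the sign, the decay or the local regularity of its covariance. We prove that $\partial_tu=\frac12\Delta u+\beta u\dot W$ has a random field solution if and only if
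\[
\iint\frac{\mu(d\xi)\,\mu(d\eta)}{(\alpha+|\xi|^2)(\alpha+|\xi+\eta|^2)}
\]
is finite for $\alpha=1$. When the integral diverges, the solutions with a frequency cutoff tend to zero at every point as the cutoff is removed. The same integral at $\alpha=0$ decides whether there is a weak disorder phase. These results extend Dalang's criterion for this equation from non-negative covariances to all covariances. They hold for every L\'evy generator, and the solvability criterion also applies to the wave equation.
\end{abstract}

\section{Introduction}

The \emph{parabolic Anderson model}, or stochastic heat equation with linear multiplicative noise, is the It\^o equation
\begin{equation}\label{eq:pam}
\partial_tu=Lu+\beta u\dot W,\qquad u(0,\cdot)=u_0,
\end{equation}
on $\R_+\times\R^d$, where $\beta>0$ and, classically, $L=\frac12\Delta$. Its solution is the partition function of a directed polymer, and the logarithm of the solution is the Cole--Hopf solution of the KPZ equation. The noise is centered and Gaussian, with formal covariance
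\[
\E\big[\dot W(t,x)\dot W(s,y)\big]=\delta(t-s)R(x-y),\qquad R(x)=\int_{\R^d}e^{i\xi\cdot x}\,\mu(d\xi).
\]
Its law is determined by the \emph{spectral measure} $\mu$, which may be any symmetric, non-negative, tempered measure. In general $R$ is only a distribution.

Two basic questions about \eqref{eq:pam} are which measures $\mu$ allow a function-valued solution, and which allow it to survive as $t\to\infty$ when $\beta$ is small. If $R$ is a non-negative measure, the first question was answered in 1999 by Dalang \cite{Dalang}: the condition is $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. Without non-negativity this condition is not sufficient. For example, fractional noise on $\R$ satisfies it for every Hurst index $H\in(0,1)$, while the equation is solvable only for $H>1/4$. Results for sign-changing covariances have been obtained for fractional noises and under various sufficient conditions (see Section~\ref{sec:background}). To our knowledge, neither question had been answered for a general $\mu$.

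Here we answer both. Each is decided by one double integral against $\mu$, which measures the second Wiener chaos of the solution.

\subsection{Main results}

Let $L$ be the generator of any L\'evy process $B$ on $\R^d$ with $B_0=0$, and let $P_t(x,dy)$ be its transition kernel. We write $\bE$ for expectation over paths and $\E$ for expectation over the noise. Define $\psi\ge0$ by
\[
\big|\bE e^{i\xi\cdot B_t}\big|^2=e^{-t\psi(\xi)}.
\]
For $L=\frac12\Delta$ this gives $\psi(\xi)=|\xi|^2$. For $\alpha\ge0$ set
\begin{equation}\label{eq:energy}
\cE_\alpha=\cE_\alpha(\mu):=\iint\frac{\mu(d\xi)\,\mu(d\eta)}{(\alpha+\psi(\xi))(\alpha+\psi(\xi+\eta))},
\end{equation}
where $1/0=\infty$. If $\cE_\alpha$ is finite for one $\alpha>0$, then it is finite for all $\alpha>0$ and tends to $0$ as $\alpha\to\infty$.

The initial condition $u_0$ is always deterministic, bounded and measurable. By a \emph{solution} we mean a mild random field solution with second moments bounded on bounded time intervals; the definition is recalled in Section~\ref{sec:noise}. Let $\mu_n$ be the restriction of $\mu$ to $\{|\xi|\le n\}$, and let $u_n$, $n\ge1$, be the solution driven by the corresponding part of the noise. It exists because $\mu_n$ is finite.

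\begin{thm}\label{thm:local}
Let $\mu$ be any spectral measure.
\begin{enumerate}[{\rm(I)}]
\item Suppose that $\cE_1<\infty$. Then for all $\beta$ and $u_0$, equation \eqref{eq:pam} has a unique solution $u$ on $[0,\infty)$, and $u_n(t,x)\to u(t,x)$ almost surely and in $L^p$ for every $p<\infty$. If $p\ge2$ and $\alpha\ge0$ satisfy $(p-1)\beta^2\sqrt{\cE_\alpha}\le\frac1{50}$, then
\begin{equation}\label{eq:moments}
\|u(t,x)\|_p^2\le 2^{1+\alpha t}\,\|u_0\|_\infty^2 .
\end{equation}
When $u_0\equiv1$, the variable $u(t,x)$ is almost surely positive and has negative moments of all orders.
\item Suppose that $\cE_1=\infty$. Then $u_n(t,x)\to0$ almost surely, for all $\beta>0$, $t>0$, $x\in\R^d$ and $u_0$. With $u_0\equiv1$, equation \eqref{eq:pam} has no solution on any interval $[0,T]$, $T>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
The condition $\cE_1<\infty$ says that the second term of the Wiener chaos expansion is square integrable. It is therefore clearly necessary for a square integrable solution. Part~(I) shows that this one term controls the entire expansion. Part~(II) shows that giving up square integrability gains nothing: the approximations themselves collapse.
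\end{rmk}

The second result concerns large times.

\begin{thm}\label{thm:global}
Suppose that $\cE_1<\infty$.
\begin{enumerate}[{\rm(I)}]
\item If $\cE_0<\infty$, $\beta^2\sqrt{\cE_0}\le\frac1{200}$ and $u_0\equiv1$, then as $t\to\infty$ the finite-dimensional distributions of $u(t,\cdot)$ converge to those of a stationary field $u_\infty$. It satisfies $\E u_\infty(x)=1$, $\E u_\infty(x)^2\le2$ and $\P(u_\infty(x)>0)=1$.
\item If $\cE_0=\infty$, then $u(t,x)\to0$ in probability as $t\to\infty$, for all $\beta>0$, $x\in\R^d$ and $u_0$.
\end{enumerate}
\end{thm}

\begin{rmk}
For finite $\mu$ and $u_0\equiv1$, the variable $u(t,x)$ has the law of the normalized partition function of a directed polymer. Theorem~\ref{thm:global} then says that the polymer is in weak disorder for some $\beta>0$ if and only if $\cE_0<\infty$. This property is not determined by the restriction of $\mu$ to a neighborhood of the origin; see Example~\ref{ex:mono} in Section~\ref{sec:examples}.
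\end{rmk}

The third result concerns the wave equation $\partial_t^2v=\Delta v+\beta v\dot W$ with $v(0,\cdot)=1$ and $\partial_tv(0,\cdot)=0$. Its solution is given by a Wiener chaos series, whenever this series converges (cf.\ \cite{CD,BJQ}). The squared $L^2$ norm of the series is $1+\sum_{k\ge1}\beta^{2k}b_k(t)$, where
\begin{equation}\label{eq:bk}
b_k(t)=\int_{S_k(t)}\int_{(\R^d)^k}\prod_{j=1}^k\frac{\sin^2(r_j|\xi_1+\dots+\xi_j|)}{|\xi_1+\dots+\xi_j|^2}\,\mu^{\otimes k}(d\xi)\,dr
\end{equation}
and $S_k(t)=\{r\in\R_+^k:r_1+\dots+r_k\le t\}$.

\begin{thm}\label{thm:wave}
Let $d\ge1$ and take $\psi(\xi)=|\xi|^2$ in \eqref{eq:energy}. If $\cE_1<\infty$, the chaos series of the wave equation converges in $L^2$ for all $\beta,t>0$. If $\cE_1=\infty$, it does so for no $\beta,t>0$.
\end{thm}

\begin{rmk}
Two related questions are not settled here. We do not treat a nonlinear coefficient $\sigma(u)$ in place of $\beta u$. Also, Theorem~\ref{thm:local} concerns values at points. When $\cE_1=\infty$ a singular measure-valued solution may still exist, as Mueller and Tribe \cite{MT} showed for $R(x)=|x|^{-2}$ with $d\ge3$ and small $\beta$. We do not characterize when this happens.
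\end{rmk}

\subsection{Background}\label{sec:background}

\subsubsection{Solvability}
Dalang \cite{Dalang} and Peszat and Zabczyk \cite{PZ} developed the theory of heat and wave equations with spatially homogeneous noise, allowing Lipschitz nonlinearities. Foondun and Khoshnevisan \cite{FK} treated L\'evy generators, and Conus and Dalang \cite{CD} treated the wave equation in high dimensions. In these works the covariance is non-negative, or becomes so after adding a constant. For the wave equation, Peszat \cite{Peszat} replaced positivity by the condition $\sup_\xi\int(1+|\xi+\eta|^2)^{-1}\mu(d\eta)<\infty$. This implies $\cE_1<\infty$, but it fails for fractional noise with $H<1/2$.

For that noise on $\R$, solutions in the range $1/4<H<1/2$ were constructed by Balan, Jolis and Quer-Sardanyons \cite{BJQ} for affine coefficients, and by Hu, Huang, L\^e, Nualart and Tindel \cite{HHLNT} for nonlinear ones. Huang, L\^e and Nualart \cite{HLN} worked under either of two hypotheses. One is non-negativity together with Dalang's condition. The other is that $d=1$ and $\mu$ has a density $f$ with $f(\xi+\eta)\le C(f(\xi)+f(\eta))$ and $\int f(\xi)^2(1+\xi^2)^{-1}d\xi<\infty$. Fractional sheets in higher dimensions were studied by X.~Chen \cite{XChen} and by Z.-Q.~Chen and Hu \cite{CH}; the latter work addresses both necessity and sufficiency within that family.

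\subsubsection{Weak and strong disorder}
The Brownian polymer in a correlated Gaussian environment was introduced by Rovira and Tindel \cite{RT}. For $R\ge0$ with $R(x)\asymp|x|^{-\theta}$ at infinity and $d\ge3$, Lacoin \cite{Lacoin} proved that a weak disorder phase exists if $\theta>2$ and does not exist if $\theta<2$. Cao, Rang and Wu \cite{CRW} studied non-negative kernels of product and radial type, including the borderline decay. Chen, Ouyang, Tindel and Xia \cite{COTX1,COTX2} studied the long-time behavior of \eqref{eq:pam} and of the associated polymer in Dalang's framework. For lattice polymers in an i.i.d.\ environment, Junk and Lacoin \cite{JL} proved that a weak disorder phase exists exactly when an $L^2$ phase does.

\subsection{Three lemmata on the replica overlap}

In this subsection $\mu$ is finite, so $R$ is bounded and continuous. Let $X=B-B'$, where $B'$ is an independent copy of $B$. Define the overlap and its $L^2$ norm by
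\[
A_t^x=\int_0^tR(x+X_s)\,ds,\qquad m(t)=\big(\bE[(A_t^0)^2]\big)^{1/2}.
\]
Let $Z_t$ be the polymer partition function, defined in \eqref{eq:Z} below. It has the law of $u(t,x)$ for $u_0\equiv1$.

The following lemmata show that the number $\beta^2m(t)$ decides whether $Z_t$ is close to $1$ or close to $0$. Their constants do not depend on $d$, $L$ or $\mu$, so they survive the removal of the cutoff.

\begin{lem}[exponential moments]\label{lem:exp}
If $\theta\ge0$ and $\theta m(t)\le\frac1{20}$, then $\bE e^{\theta A_t^x}\le2$ for every $x\in\R^d$.
\end{lem}

\begin{lem}[lower tail]\label{lem:tail}
If $\kappa:=\beta^2m(t)\le\frac1{20}$, then $\P(Z_t\le2^{-k})\le(80\kappa)^k$ for every integer $k\ge1$.
\end{lem}

\begin{lem}[collapse]\label{lem:collapse}
If $\kappa:=\beta^2m(t)\ge e$, then $\E\min(Z_t,1)\le8\kappa^{-1}\log\kappa$.
\end{lem}

Lemma~\ref{lem:exp} takes the place of Khas'minskii's lemma \cite{Kh}, which requires $R\ge0$. Positive definiteness makes $\bE[(A_t^x)^2]$ largest at $x=0$, whatever the sign of $R$. The overlap therefore has bounded mean oscillation, and the classical John--Nirenberg iteration applies (see \cite{LeJN} for an account of it for stochastic processes).

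Lemma~\ref{lem:collapse} combines two known tools. One is a stopping argument of Junk \cite{Junk}, carried over to the continuum in \cite{BLM}; Lemma~\ref{lem:tail} uses it as well. The other is Nelson's hypercontractivity \cite{Nelson}, which L\^e \cite{LeHyp} used to compare moments of \eqref{eq:pam} at different values of $\beta$.

\subsection{Examples}\label{sec:examples}

In all the examples $L=\frac12\Delta$.

\begin{enumerate}
\item \textbf{Non-negative covariance.} Let $\Upsilon_\alpha=\int(\alpha+|\xi|^2)^{-1}\mu(d\xi)$ be Dalang's integral. One always has $\Upsilon_\alpha^2\le2\cE_\alpha$ (Lemma~\ref{lem:second}). If $R$ is a non-negative measure, then $\xi\mapsto\int e^{-r|\xi+\eta|^2}\mu(d\eta)$ is the Fourier transform of a non-negative measure, and so is largest at $\xi=0$. Integrating against $e^{-\alpha r}dr$ gives $\cE_\alpha\le\Upsilon_\alpha^2$. Thus Theorem~\ref{thm:local} contains Dalang's criterion for \eqref{eq:pam}.

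\item \textbf{All noises on the line.} Let $d=1$, $I_n=[n-\frac12,n+\frac12]$ and $\langle n\rangle=1+|n|$. Then
\[
\cE_1<\infty\iff\sum_{n\in\Z}\frac{\mu(I_n)^2}{\langle n\rangle^2}<\infty .
\]
Indeed, put $x_n=\mu(I_n)/\langle n\rangle$. By symmetry of $\mu$,
\[
\cE_1\asymp\sum_{n,l}x_nx_l\frac{\langle l\rangle}{\langle n\rangle\langle n-l\rangle^2}
\le\sum_{n,l}\frac{x_nx_l}{\langle n-l\rangle^2}+\sum_n\frac{x_n}{\langle n\rangle}\sum_l\frac{x_l}{\langle n-l\rangle}.
\]
The diagonal of the first sum is $\|x\|_2^2$, and the right side is at most $C\|x\|_2^2$ by Cauchy--Schwarz. For instance, $\mu=\sum_{j\ge0}2^j(\delta_{2^j}+\delta_{-2^j})$ has $\mu([-r,r])\asymp r$ for $r\ge1$, as white noise does, and yet it admits no solution.

\item \textbf{Fractional sheets.} Let $\mu(d\xi)=\prod_j|\xi_j|^{1-2H_j}d\xi$ with $H_j\in(0,1)$, the family studied in \cite{XChen,CH}. Then
\[
\cE_1<\infty\iff H_1+\dots+H_d>d-1\ \text{ and }\ \min_jH_j>\tfrac14 .
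\]
To see this, put $\gamma_j=2-2H_j$, $\gamma=\sum_j\gamma_j$ and $h=\sum_j(2\gamma_j-1)_+$. We have $\cE_1\asymp\sum N^{-2}r^{-2}Q(N,r)$, summed over dyadic $N,r\ge1$, where
\[
Q(N,r)=\mu^{\otimes2}\{|\xi|_\infty\le N,\ |\xi+\eta|_\infty\le r\}.
\]
For $r\ge N$ we have $Q\asymp N^\gamma r^\gamma$. For $r\le N$, $Q$ is a product over the coordinates, whose $j$-th factor is of order $r^{2\gamma_j}+r\int_r^Ns^{2\gamma_j-2}ds$. So $Q$ is of order $r^{2\gamma}(N/r)^h$ times a non-negative power of $\log(2N/r)$. Hence the sum converges exactly when $\gamma<2$ and $h<2$. Suppose that $\gamma<2$. If at least two of the $\gamma_j$ exceed $1/2$, then $h\le2\gamma-2<2$ and all $\gamma_j<3/2$. Otherwise $h<2$ is equivalent to $\max_j\gamma_j<3/2$.

\item\label{ex:mono} \textbf{Monochromatic noise.} Let $\mu$ be the uniform probability measure on the unit sphere, so that $\Upsilon_0=1$ in every dimension. Since $\mu^{\otimes2}\{|\xi+\eta|\le r\}\asymp r^{d-1}$ for $r\le1$, we have $\cE_0<\infty$ if and only if $d\ge4$. In particular, on $\R^3$ the covariance $R(x)=\sin|x|/|x|$ gives strong disorder at every temperature, although its spectral measure vanishes near the origin.

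\item \textbf{Low dimensions.} Let $\mu\ne0$ and choose a cube $K$ with $\mu(K)>0$. Partition $K$ into $O(r^{-d})$ cells of diameter at most $r\le1$. Symmetry and Cauchy--Schwarz give $\mu^{\otimes2}\{\xi\in K,\ |\xi+\eta|\le r\}\ge cr^d$, so $\cE_0\ge c'\int_0^1r^{d-3}dr$. For $d\le2$, therefore, no non-zero noise has a weak disorder phase.
\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes the definitions and gathers standard tools. Section~\ref{sec:lemmata} proves Lemmata~\ref{lem:exp}--\ref{lem:collapse}. Theorems~\ref{thm:local} and~\ref{thm:wave} are proved in Section~\ref{sec:solv}, and Theorem~\ref{thm:global} in Section~\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The noise and mild solutions}\label{sec:noise}

The noise $W$ is an isonormal Gaussian process on the real Hilbert space of functions $F\in L^2(ds\otimes\mu)$ with $F(s,-\xi)=\overline{F(s,\xi)}$. Let $(\cF_t)$ be its completed filtration, which is generated by countably many independent Brownian motions. For a measurable adapted family of finite signed measures $\Lambda_s$, put $\widehat\Lambda_s(\xi)=\int e^{i\xi\cdot y}\Lambda_s(dy)$. We write $\int_0^t\langle\Lambda_s,dW_s\rangle$ for the It\^o integral of $\widehat\Lambda$. It is defined when the right side of the isometry
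\begin{equation}\label{eq:iso}
\E\Big(\int_0^t\langle\Lambda_s,dW_s\rangle\Big)^2=\int_0^t\!\!\int\E|\widehat\Lambda_s(\xi)|^2\,\mu(d\xi)\,ds
\end{equation}
is finite.

A \emph{solution} of \eqref{eq:pam} on $[0,T]$ is a jointly measurable adapted field $u$ with $\sup_{t\le T,\,x}\E u(t,x)^2<\infty$ such that, for each $t\le T$ and $x$, the integral below is defined and
\begin{equation}\label{eq:mild}
u(t,x)=P_tu_0(x)+\beta\int_0^t\big\langle u(s,y)P_{t-s}(x,dy),dW_s\big\rangle\quad\text{a.s.}
\end{equation}

Suppose that $\mu$ is finite. Then \eqref{eq:iso} and Gronwall's lemma show that there is at most one solution. It is given by the Feynman--Kac formula
\begin{equation}\label{eq:FK}
u(t,x)=\bE\Big[u_0(x+B_t)\exp\Big(\beta\int_0^t\langle\delta_{x+B_{t-s}},dW_s\rangle-\tfrac12\beta^2R(0)t\Big)\Big].
\end{equation}
To check \eqref{eq:mild}, apply It\^o's formula to the exponential for a fixed path, average over the path, and use the Markov property of $B$ at time $t-s$.

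\subsection{Frequency cutoffs}

For general $\mu$, let $W_n(F)=W(F\ind_{|\xi|\le n})$. This is a noise with spectral measure $\mu_n$, and it drives $u_n$. Let $\cG_n$ be the $\sigma$-field generated by $W_n$. The $\cG_n$ increase, and together they generate $\sigma(W)$ up to null sets. Write $z_n$ for the solution $u_n$ with initial condition $1$. The martingale in the next lemma is the one underlying Kahane's multiplicative chaos \cite{Kahane}.

\begin{lem}\label{lem:cutoff}
Fix $t$ and $x$.
\begin{enumerate}[{\rm(a)}]
\item The sequence $u_n(t,x)$ is a $(\cG_n)$-martingale, and $|u_n(t,x)|\le\|u_0\|_\infty z_n(t,x)$. In particular it converges almost surely.
\item If $v$ is a solution of \eqref{eq:pam} on $[0,t]$, then $v(t,x)=\lim_nu_n(t,x)$ almost surely.
\end{enumerate}
\end{lem}

\begin{proof}
The noise $W_{n+1}-W_n$ is independent of $\cG_n$. For a fixed path, it multiplies the exponential in \eqref{eq:FK} by a factor of mean one. This gives the martingale property. The bound follows from \eqref{eq:FK}, and shows that the martingale is bounded in $L^1$.

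For (b), condition \eqref{eq:mild} on $\cG_n$. The integral against the independent noise $W-W_n$ has conditional mean zero, and the conditional expectation passes inside the integral against $W_n$. So $\E[v\mid\cG_n]$ solves the equation driven by $W_n$, and equals $u_n$ by uniqueness. Now let $n\to\infty$.
\end{proof}

\subsection{The partition function}

Let $\mu$ be finite, and define
\begin{equation}\label{eq:Z}
Z_t=Z_t^\beta=\bE\exp\Big(\beta\int_0^t\langle\delta_{B_s},dW_s\rangle-\tfrac12\beta^2R(0)t\Big).
\end{equation}
The law of the noise is invariant under translations and time reversal. Hence, for fixed $t$, $Z_t$ has the law of \eqref{eq:FK} with $u_0\equiv1$. The process $Z$ is a positive $(\cF_t)$-martingale with $Z_0=1$. It has moments of all real orders, by Jensen's inequality. Since the filtration is Brownian, we may and do take $Z$ continuous.

The next lemma is the continuous-time form of an inequality used in \cite{Junk}.

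\begin{lem}[restarting]\label{lem:restart}
Let $\Phi:(0,\infty)\to[0,\infty)$ be convex. For deterministic $s\le t$ and for any stopping time $\tau\le t$,
\[
\E[\Phi(Z_t/Z_s)\mid\cF_s]\le\E\Phi(Z_{t-s})\le\E\Phi(Z_t),\qquad \E[\Phi(Z_t/Z_\tau)\mid\cF_\tau]\le\E\Phi(Z_t).
\]
\end{lem}

\begin{proof}
The Markov property of $B$ gives $Z_t/Z_s=\int Y(y)\,\pi(dy)$. Here $\pi$ is an $\cF_s$-measurable probability measure, the field $Y$ is independent of $\cF_s$, and each $Y(y)$ has the law of $Z_{t-s}$. Jensen's inequality for $\pi$ yields the first bound. The second holds because $Z$ is a martingale. The bound for $\tau$ follows when $\tau$ takes finitely many values. For general $\tau$, approximate from above by such stopping times, and use continuity and Fatou's lemma.
\end{proof}

\begin{prop}[hypercontractivity]\label{prop:nelson}
For $1<p\le p'<\infty$ and $r=\sqrt{(p-1)/(p'-1)}$, we have $\|Z_t^{r\beta}\|_{p'}\le\|Z_t^\beta\|_p$.
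\end{prop}

\begin{proof}
Let $T_r$ be the operator which multiplies the $k$-th Wiener chaos of $W$ by $r^k$. Nelson's theorem \cite{Nelson} states that $T_r$ is a contraction from $L^p$ to $L^{p'}$. Since $T_re^{W(F)-\|F\|^2/2}=e^{rW(F)-r^2\|F\|^2/2}$, averaging over $B$ gives $T_rZ_t^\beta=Z_t^{r\beta}$.
\end{proof}

\subsection{Second moments}

For any spectral measure $\mu$ and $k\ge1$, define
\begin{equation}\label{eq:ak}
a_k(t)=\int_{S_k(t)}\int_{(\R^d)^k}\prod_{j=1}^ke^{-r_j\psi(\xi_1+\dots+\xi_j)}\,\mu^{\otimes k}(d\xi)\,dr\in[0,\infty].
\end{equation}
This is non-decreasing in $t$ and in $\mu$. By Tonelli's theorem, for $\alpha>0$,
\begin{equation}\label{eq:laplace}
c_k(\alpha):=\int\prod_{j=1}^k\frac1{\alpha+\psi(\xi_1+\dots+\xi_j)}\,\mu^{\otimes k}(d\xi)=\alpha\int_0^\infty e^{-\alpha t}a_k(t)\,dt .
\end{equation}
Note that $c_1(\alpha)$ is Dalang's integral and $c_2(\alpha)=\cE_\alpha$.

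\begin{lem}\label{lem:second}
If $\mu$ is finite, then
\begin{equation}\label{eq:series}
\E Z_t^2=\bE e^{\beta^2A_t^0}=1+\sum_{k\ge1}\beta^{2k}a_k(t),
\end{equation}
and
\begin{equation}\label{eq:max}
\bE[(A_s^x)^2]\le2a_2(t)=m(t)^2\qquad\text{for all }x\in\R^d,\ s\le t.
\end{equation}
For arbitrary $\mu$, define $m(t)=\sqrt{2a_2(t)}$. Then $c_1(\alpha)^2\le2\cE_\alpha$ for $\alpha\ge0$, and
\begin{equation}\label{eq:mE}
2\cE_{2/t}\le m(t)^2\le\min\big(2e\,\cE_{1/t},\,2\cE_0\big)\qquad\text{for }t>0.
\end{equation}
\end{lem}

\begin{proof}
The Gaussian integrals in \eqref{eq:Z} along two paths $B,B'$ have covariance $A_t^0$. This gives the first equality in \eqref{eq:series}. The process $X$ has independent increments and $\bE e^{i\xi\cdot X_r}=e^{-r\psi(\xi)}$. Write each factor $R$ in $(A_t^x)^k$ as a Fourier integral, order the times, and label the frequencies starting from the latest time. The result is
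\[
\frac{\bE[(A_t^x)^k]}{k!}=\int_{S_k(t)}\int e^{i(\xi_1+\dots+\xi_k)\cdot x}\prod_{j=1}^ke^{-r_j\psi(\xi_1+\dots+\xi_j)}\,\mu^{\otimes k}(d\xi)\,dr .
\]
The right side equals $a_k(t)$ at $x=0$, and has modulus at most $a_k(t)$ for every $x$. Since $|A_t^0|\le R(0)t$, we may sum over $k$. This proves \eqref{eq:series} and \eqref{eq:max}.

For finite $\mu$, Cauchy--Schwarz gives $a_1(t)^2\le2a_2(t)$, and monotone convergence extends this to all $\mu$. Jensen's inequality in \eqref{eq:laplace} then gives $c_1(\alpha)^2\le2\cE_\alpha$; the case $\alpha=0$ is a monotone limit.

On $S_2(t)$ we have $1\le e^{\alpha t}e^{-\alpha(r_1+r_2)}$, so $a_2(t)\le e^{\alpha t}\cE_\alpha$ for all $\alpha\ge0$. This is the upper bound in \eqref{eq:mE}. For the lower bound, restrict \eqref{eq:ak} to $r_1,r_2\le t/2$, and use $\int_0^{t/2}e^{-r\lambda}dr\ge(2/t+\lambda)^{-1}$ for $\lambda\ge0$.
\end{proof}

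We write $m_n(t)$ for the value of $m(t)$ associated with $\mu_n$. By monotone convergence, $m_n(t)\uparrow m(t)$.

\section{Proofs of the overlap lemmata}\label{sec:lemmata}

Throughout this section $\mu$ is finite. We may assume that $m:=m(t)>0$, since otherwise $t=0$ or $\mu=0$.

\subsection{Proof of Lemma~\ref{lem:exp}: exponential moments}

By \eqref{eq:max} and Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
\bP(|A_s^y|\ge4m)\le\tfrac1{16}\qquad\text{for all }y\in\R^d,\ s\le t.
\end{equation}
Fix $x$, and let $\sigma$ be the first time at which $|A_s^x|=8m$. On $\{\sigma\le t\}$, the strong Markov property shows that the conditional law of $A_t^x-A_\sigma^x$ is that of $A_s^y$, with $s=t-\sigma$ and $y=x+X_\sigma$. By \eqref{eq:cheb}, this increment has modulus less than $4m$ with conditional probability at least $15/16$. In that case $|A_t^x|>4m$. Applying \eqref{eq:cheb} once more gives
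\[
\tfrac{15}{16}\,\bP(\sigma\le t)\le\tfrac1{16},\qquad\text{that is,}\qquad\bP(\sigma\le t)\le\tfrac1{15}.
\]
This holds for every $x$.

Put $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time after $\sigma_j$ at which $|A_s^x-A_{\sigma_j}^x|=8m$. The strong Markov property gives $\bP(\sigma_k\le t)\le15^{-k}$. Since $A^x$ is continuous, $|A_t^x|\ge8mk$ forces $\sigma_k\le t$. Finally $e^{8\theta m}\le e^{2/5}<3/2$, so
\[
\bE e^{\theta A_t^x}\le\sum_{k\ge0}\big(\tfrac32\big)^{k+1}15^{-k}=\tfrac53\le2 .\qed
\]

\subsection{Proof of Lemma~\ref{lem:tail}: lower tail}

Let $\theta=1/(20m)$, so that $\beta^2/\theta=20\kappa\le1$. All terms in \eqref{eq:series} are non-negative. Lemma~\ref{lem:exp} therefore gives
\[
\Var Z_t=\sum_{k\ge1}\beta^{2k}a_k(t)\le20\kappa\sum_{k\ge1}\theta^ka_k(t)\le20\kappa .
\]
Let $\tau_k$ be the first time at which $Z=2^{-k}$, so that $\tau_0=0$. Apply Lemma~\ref{lem:restart} at $\tau_k\wedge t$ with $\Phi(z)=(z-1)^2$. Together with the maximal inequality for martingales, it gives, on $\{\tau_k\le t\}$,
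\[
\P(\tau_{k+1}\le t\mid\cF_{\tau_k})\le4\,\E\big[(Z_t/Z_{\tau_k}-1)^2\mid\cF_{\tau_k}\big]\le80\kappa .
\]
By continuity, $\P(Z_t\le2^{-k})\le\P(\tau_k\le t)\le(80\kappa)^k$.\qed

\subsection{Proof of Lemma~\ref{lem:collapse}: collapse}

Let $\tau$ be the first time at which $Z=\kappa$, and put
\[
q:=\E[Z_t\ind_{\tau>t}]=1-\kappa\,\P(\tau\le t)\in[0,1].
\]
The equality follows from optional stopping. We have
\begin{equation}\label{eq:split}
\E\min(Z_t,1)\le q+\P(\tau\le t)\le q+1/\kappa ,
\end{equation}
so it remains to bound $q$. Assume that $q>0$, and define $p$ by $\kappa^{p-1}=1+q/2$. Since $\kappa\ge e$, we have $1<p<2$.

\medskip\noindent\textbf{Step 1: a bound on the $p$-th moment.}
Let $M=\E Z_t^p$, which is finite. On $\{\tau>t\}$ we have $Z_t^p\le\kappa^{p-1}Z_t$. On $\{\tau\le t\}$ we use Lemma~\ref{lem:restart} with $\Phi(z)=z^p$. This gives
\[
M\le\kappa^{p-1}q+\kappa^p\,\P(\tau\le t)\,M=\big(1+\tfrac q2\big)\big(q+(1-q)M\big).
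\]
Since $1-(1+\frac q2)(1-q)=\frac12q(1+q)$, we conclude that $M\le(2+q)/(1+q)\le2$.

\medskip\noindent\textbf{Step 2: a second moment at a smaller coupling.}
Let $\beta'=\beta\sqrt{p-1}$. Proposition~\ref{prop:nelson} gives $\|Z_t^{\beta'}\|_2\le M^{1/p}\le2$. Keeping only the constant term and the term $k=2$ in \eqref{eq:series},
\[
4\ge\E\big[(Z_t^{\beta'})^2\big]\ge1+(p-1)^2\beta^4a_2(t)=1+\tfrac12(p-1)^2\kappa^2 .
\]
Hence $p-1\le\sqrt6/\kappa$. By concavity of the logarithm on $[1,3/2]$,
\[
q\log\tfrac32\le\log\big(1+\tfrac q2\big)=(p-1)\log\kappa\le\frac{\sqrt6\,\log\kappa}{\kappa}.
\]
Thus $q\le7\kappa^{-1}\log\kappa$. Inserting this in \eqref{eq:split}, and using $\log\kappa\ge1$, proves the lemma.\qed

\section{Solvability of the heat and wave equations}\label{sec:solv}

\subsection{Proof of Theorem~\ref{thm:local}: the heat equation}

\subsubsection{Part (I): existence, uniqueness and moments}

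\noindent\textbf{Step 1: bounds which are uniform in the cutoff.}
Fix $p\ge2$ and put $\theta=(p-1)\beta^2$. Let $\alpha>0$ satisfy $\theta\sqrt{\cE_\alpha}\le1/50$. Such an $\alpha$ exists because $\cE_1<\infty$. By \eqref{eq:mE}, for all $n$ and all $s\le1/\alpha$,
\[
\theta m_n(s)\le\theta m(1/\alpha)\le\frac{\sqrt{2e}}{50}<\frac1{20}.
\]
Divide $[0,t]$ into $\lceil\alpha t\rceil$ intervals of length at most $1/\alpha$. Apply the Markov property of $X$ and Lemma~\ref{lem:exp}, for the measure $\mu_n$, on each of them. This gives $\bE e^{\theta A_t^0}\le2^{1+\alpha t}$ for the overlap associated with $\mu_n$. By Proposition~\ref{prop:nelson} and \eqref{eq:series},
\begin{equation}\label{eq:uniform}
\|z_n(t,x)\|_p^2\le\bE e^{\theta A_t^0}\le2^{1+\alpha t}.
\end{equation}
By Lemma~\ref{lem:cutoff}(a), the martingale $u_n(t,x)$ is bounded in every $L^p$ with $p<\infty$. So it converges almost surely and in each of these spaces to a limit $u(t,x)$. We may take $u$ jointly measurable and adapted, and it satisfies \eqref{eq:moments}. If the hypothesis of \eqref{eq:moments} holds with $\alpha=0$, then it holds with every $\alpha>0$, and we let $\alpha\downarrow0$.

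\medskip\noindent\textbf{Step 2: the limit is the unique solution.}
Fix $t,x$ and set
\[
F(s,\xi)=\int e^{i\xi\cdot y}u(s,y)P_{t-s}(x,dy),\qquad
F_n(s,\xi)=\ind_{|\xi|\le n}\int e^{i\xi\cdot y}u_n(s,y)P_{t-s}(x,dy).
\]
Then $F_n=\ind_{|\xi|\le n}\E[F\mid\cG_n]$. Hence, for each $(s,\xi)$,
\[
\E|F_n|^2\uparrow\E|F|^2\qquad\text{and}\qquad\E|F-F_n|^2=\E|F|^2-\E|F_n|^2 .
\]
The equation for $u_n$ and the isometry \eqref{eq:iso} give
\[
\beta^2\int_0^t\!\!\int\E|F_n|^2\,d\mu\,ds=\Var u_n(t,x),
\]
which is bounded in $n$. By monotone convergence, $F\in L^2(\P\otimes ds\otimes\mu)$ and $F_n\to F$ in that space. We may therefore pass to the limit in the equation for $u_n$, and obtain \eqref{eq:mild} for $u$. Uniqueness is Lemma~\ref{lem:cutoff}(b).

\medskip\noindent\textbf{Step 3: negative moments.}
Fix $b>0$. By \eqref{eq:mE} there is $\delta>0$ with $80\beta^2m(\delta)\le2^{-b-1}$. Let $Z$ be the partition function associated with $\mu_n$. For $s\le\delta$, Lemma~\ref{lem:tail} gives
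\[
\E Z_s^{-b}\le2^b+\sum_{k\ge1}2^{b(k+1)}\,\P(Z_s\le2^{-k})\le2^{b+1}.
\]
Iterating the first inequality of Lemma~\ref{lem:restart} with $\Phi(z)=z^{-b}$ yields $\E z_n(t,x)^{-b}\le2^{(b+1)\lceil t/\delta\rceil}$. By Fatou's lemma the limit satisfies the same bound. In particular it is almost surely positive.\qed

\subsubsection{Part (II): collapse of the approximations}

Fix $t>0$ and $x$. Since $\cE_{2/t}=\infty$, \eqref{eq:mE} gives $m_n(t)\uparrow\infty$. By Lemma~\ref{lem:collapse}, $\E\min(z_n(t,x),1)\to0$. So the almost sure limit of $z_n(t,x)$ is zero, and by Lemma~\ref{lem:cutoff}(a) the same holds for $u_n(t,x)$.

Suppose that $v$ is a solution on $[0,t]$ with initial condition $1$. Then $v(t,x)=0$ almost surely, by Lemma~\ref{lem:cutoff}(b). But \eqref{eq:mild} gives $\E v(t,x)=1$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:wave}: the wave equation}

Suppose that $\cE_1<\infty$, and choose $\alpha_0>0$ with $\sqrt{\cE_{\alpha_0}}\le1/50$. Use \eqref{eq:uniform} with $p=2$ and $\beta=1$, and let $n\to\infty$ in \eqref{eq:series}. This gives $\sum_{k\ge1}a_k(t)\le2^{1+\alpha_0t}$. By \eqref{eq:laplace},
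\begin{equation}\label{eq:csum}
\sum_{k\ge1}c_k(\alpha)<\infty\qquad\text{for all }\alpha\ge\alpha_0 .
\end{equation}
For $\lambda>0$ and $\xi\in\R^d$,
\[
\int_0^\infty e^{-\lambda r}\,\frac{\sin^2(r|\xi|)}{|\xi|^2}\,dr=\frac1{2\lambda}\cdot\frac1{\lambda^2/4+|\xi|^2}.
\]
Inserting $1\le e^{\lambda t}e^{-\lambda(r_1+\dots+r_k)}$ in \eqref{eq:bk}, we obtain
\[
b_k(t)\le e^{\lambda t}(2\lambda)^{-k}c_k(\lambda^2/4).
\]
Choose $\lambda$ with $2\lambda\ge\beta^2$ and $\lambda^2/4\ge\alpha_0$. Then \eqref{eq:csum} gives $\sum_k\beta^{2k}b_k(t)<\infty$.

Conversely, fix $t>0$. The function $\rho\mapsto\int_0^{t/2}\rho^{-2}\sin^2(r\rho)\,dr$ extends to a positive continuous function on $[0,\infty)$, and is asymptotic to $t/(4\rho^2)$ at infinity. So it is at least $c/(1+\rho^2)$, for some $c=c(t)>0$. Restricting \eqref{eq:bk} to $r_1,r_2\le t/2$ gives $b_2(t)\ge c^2\cE_1$. Hence the series diverges when $\cE_1=\infty$.\qed

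\section{Weak disorder and extinction}\label{sec:long}

\subsection{Proof of Theorem~\ref{thm:global}--(I): convergence to a positive field}

Let $\widetilde Z_{n,t}(x)$ be the partition function \eqref{eq:Z} for the noise $W_n$, with the path $x+B$ in place of $B$. For fixed $t$, time reversal shows that the family $(\widetilde Z_{n,t}(x))_{n,x}$ has the same finite-dimensional distributions as $(z_n(t,x))_{n,x}$. By Theorem~\ref{thm:local}, $\widetilde Z_{n,t}(x)$ converges in $L^2$ to a limit $\widetilde Z_t(x)$, and the field $\widetilde Z_t$ has the law of $u(t,\cdot)$.

For each $x$, the process $t\mapsto\widetilde Z_t(x)$ is a martingale of mean one, being an $L^2$ limit of such martingales. By \eqref{eq:moments} with $p=2$ and $\alpha=0$, its second moment is at most $2$. It therefore converges in $L^2$ to a variable $u_\infty(x)$ with mean one and second moment at most $2$. This gives the convergence of finite-dimensional distributions. The limit is stationary because each field $\widetilde Z_t$ is.

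Finally, \eqref{eq:mE} gives $80\beta^2m_n(t)\le80\sqrt2/200<3/5$ for all $n$ and $t$. Apply Lemma~\ref{lem:tail}, and let $n\to\infty$ and then $t\to\infty$. We obtain $\P(u_\infty(x)<2^{-k})\le(3/5)^k$ for every $k$, so $u_\infty(x)>0$ almost surely.\qed

\subsection{Proof of Theorem~\ref{thm:global}--(II): extinction at every coupling}

By Lemma~\ref{lem:cutoff}(a) it suffices to treat $u_0\equiv1$. Put $\kappa(t)=\beta^2m(t)$, which is finite since $\cE_1<\infty$. By \eqref{eq:mE} and monotone convergence,
\[
m(t)^2\ge2\cE_{2/t}\uparrow2\cE_0=\infty\qquad\text{as }t\to\infty .
\]
Once $\kappa(t)>e$, we may apply Lemma~\ref{lem:collapse} to $\mu_n$ for all large $n$. Letting $n\to\infty$ gives
\[
\E\min(u(t,x),1)\le\frac{8\log\kappa(t)}{\kappa(t)},
\]
and the right side tends to zero as $t\to\infty$.\qed

\end{document}
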